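\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\def\rf{\par\noindent\hangindent\parindent}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip\noindent}
\newcommand{\prt}[1]{\medskip\noindent\underline{#1}\par\medskip\noindent}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\SEL}{\mathrm{SEL}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\noindent{\Large\bf Model averaged tail area confidence intervals with guaranteed coverage and asymptotically minimal length in regression}

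\bigskip
\noindent\textit{Key words and phrases:} Confidence coefficient; expected length; MATA confidence interval; model averaging; sparsity.

\bigskip
\noindent\textit{MSC 2020:} Primary 62F25; secondary 62J05

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textit{Abstract:} The model averaged tail area (MATA) confidence interval can have minimum coverage probability far below nominal when its weights come from AIC or BIC. We show how to choose the weights so that this cannot happen. Give at least half of the weight to the full model, compute the weights from statistics that are independent of the full-model $t$ statistic, and use the full-model variance estimate throughout. The coverage probability is then at least nominal for every design, sample size, parameter value and number of models, without any calibration. The constant one half is sharp. An explicit choice of weights gives an interval that is asymptotically shorter than the usual one, uniformly over sufficiently sparse models. As the multiple correlation between the estimator of interest and the nuisance estimators approaches 1, its expected length attains the lower bound for all valid intervals. A variant attains, at every positive correlation, the minimax bound for intervals of constant coverage. For well-conditioned designs, no valid interval gains uniformly once the true model may contain many more than $\sqrt{k}$ of the $k$ optional explanatory variables.

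\sect{1. INTRODUCTION}
Frequentist model averaging is intended to allow for uncertainty about which explanatory variables belong in a regression. Two things are wanted from a model averaged confidence interval. Its {\sl confidence coefficient}, the infimum of its coverage probability, should be at least the nominal $1-\alpha$. It should also be shorter than the usual full-model interval when a small model is correct.

These aims have been hard to reconcile. Hjort \& Claeskens (2003) showed that the interval of Buckland {\it et al.} (1997) rests on an invalid normal approximation. Their replacement has the right large sample coverage, but essentially reproduces the usual interval (Kabaila \& Leeb, 2006). Turek \& Fletcher (2012) proposed averaging tail areas instead of estimators, which gives the MATA interval. Its coverage and length were computed for two nested models by Kabaila, Welsh \& Abeysekera (2016) and Kabaila, Welsh \& Mainzer (2016). Kabaila (2017) bounded its confidence coefficient from above when the average is over all subsets. In an example with nominal coverage 0.95, his bounds are 0.89 for AIC weights and 0.79 for BIC weights. He also proved that, with BIC weights, the confidence coefficient tends to 0 in large samples. Such results eliminate bad weights. They leave open whether good weights exist, and the present paper shows that they do.

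Intervals with correct coverage that exploit small coefficients have been obtained by other means. Pratt (1961, 1963) treated a single normal mean. Kabaila \& Giri (2009) use numerical optimization for two nested models. Hoff \& Yu (2019) divide $\alpha$ between the two tails by an empirical Bayes rule that is independent of the $t$ statistic, and prove asymptotic optimality under a normal prior. Sengupta \& Janson (2024) calibrate a lasso statistic conditionally on the sufficient statistic under the null hypothesis. In their simulations the resulting test performs much like a one-sided $t$ test when the coefficients are sparse. We borrow the conditioning used in these last two papers. What is new is that a plain average of tail areas needs no calibration, and that it attains lower bounds on expected length uniformly over sparse models.

General results on merging do not give this. An average of dependent $p$-values must in general be doubled (see Vovk \& Wang, 2020). The methods of Gasparin \& Ramdas (2024) and Huang {\it et al.} (2026) for merging confidence sets start from sets that are each valid. In model averaging, every model except the full one may be arbitrarily wrong.

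We work with the model
\[
\by=\bX\bbeta+\beps,\qquad \beps\sim N(\boldsymbol 0,\sigma^2 I),
\]
where $\bX$ is a known $n\times p$ matrix of rank $p<n$, and $\bbeta$ and $\sigma>0$ are unknown. The parameter of interest is $\theta=\ba^\top\bbeta$, where $\ba\ne\boldsymbol 0$ and $a_{q+1}=\dots=a_p=0$ for a given $q<p$. The last $k=p-q$ explanatory variables are optional. For $K\subset\{q+1,\dots,p\}$, the model ${\cal M}_K$ sets $\beta_i=0$ for $i\in K$. Thus ${\cal M}_\varnothing$ is the full model. Let $m=n-p$, and fix $0<\alpha\le 1/2$.

The main result is Theorem 1 in Section 4. It states that the confidence coefficient is at least $1-\alpha$ whenever the full model has weight at least $1/2$ and the weights are {\sl decoupled}, a condition defined in Section 2. If the full model has a constant weight $w\in[\alpha,1/2]$, the confidence coefficient is exactly $1-\alpha/(2w)$, except in degenerate designs. The proof rests on an inequality, given in Section 3, which says that any excess error in one tail is repaid in the other.

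Sections 5 and 6 concern length. The usual interval is admissible (Leeb \& Kabaila, 2017), so a gain is possible only on part of the parameter space. We show that the MATA interval achieves a gain on all sufficiently sparse models at once. In highly collinear designs, where the bounds of Kabaila (2017) are at their lowest, the gain is asymptotically the largest possible. For $\alpha=0.05$ and large $m$ it is 15\%. For $m=1$ the interval achieves a gain approaching 50\%. All proofs are in the appendix.

\sect{2. THE MATA INTERVAL FOR DECOUPLED WEIGHTS}
Let $P_K$ be the orthogonal projection onto the space ${\cal L}_K$ of mean vectors allowed by ${\cal M}_K$, and let $P=P_\varnothing$. Put $v=\ba^\top(\bX^\top\bX)^{-1}\ba$ and define the unit vector
\[
\bu=\bX(\bX^\top\bX)^{-1}\ba\big/v^{1/2}.
\]
The least squares estimator of $\theta$ under ${\cal M}_K$ is $\hth_K=v^{1/2}\bu^\top P_K\by$. Its variance is $\sigma^2v\tau_K^2$, where $\tau_K=\|P_K\bu\|\in(0,1]$. Let $\RSS_K$ be the residual sum of squares. We omit the subscript for the full model, and use the subscript 0 for the smallest model, $K=\{q+1,\dots,p\}$. The number
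\[
\rho=(1-\tau_0^2)^{1/2}
\]
is the multiple correlation between $\hth$ and $(\widehat\beta_{q+1},\dots,\widehat\beta_p)$. It is at least the quantity $|\rho|_{\max}$ of Kabaila (2017).

Let $\widehat\sigma^2=\RSS/m$, $\se=\widehat\sigma v^{1/2}$ and
\[
T_K(z)=\frac{\hth_K-z}{\tau_K\,\se},\qquad T(z)=\frac{\hth-z}{\se}.
\]
Write $G_m$ for the $t_m$ cdf and $t_\gamma$ for its upper $\gamma$ quantile, with $t_0=\infty$. Write $\Phi=G_\infty$, $\phi$ and $\zeta_\gamma$ for the standard normal cdf, density and upper quantile. For any cdf $F$, let $\overline F=1-F$. Let $[x]_a^b=\min\{\max\{x,a\},b\}$.

The weights $w_K(z)$ are nonnegative statistics that sum to 1. They may depend continuously on the hypothesized value $z$ of $\theta$. Define
\begin{equation}\label{h}
h(z)=\sum_K w_K(z)\,G_m\big(T_K(z)\big).
\end{equation}
The MATA interval $I$ has endpoints $\inf\{z:h(z)\le1-\alpha/2\}$ and $\sup\{z:h(z)\ge\alpha/2\}$. For weights that do not depend on $z$, this is the interval of Turek \& Fletcher (2012) with one change: every model uses the variance estimate of the full model. Theorem 2 below treats their definition without this change.

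Let $\Pi=P-\bu\bu^\top$. If the full model is fitted subject to $\theta=z$, the fitted vector is $\Pi\by+z\bu/v^{1/2}$ and the residual sum of squares is
\[
R(z)=\RSS+(\hth-z)^2/v.
\]
We impose two conditions on the weights.
\begin{enumerate}
\item[\bf C1] The weights are {\sl decoupled}: for each $z$, they depend on $\by$ only through $\Pi\by$ and $R(z)$.
\item[\bf C2] $w_\varnothing(z)\ge1/2$.
\end{enumerate}

Information criteria are easily decoupled, by adding $\bu$ to every model as an extra explanatory variable. Let $P_K^+$ be the projection onto ${\cal L}_K+\mathrm{span}(\bu)$ and let $Q_K=\|(P-P_K^+)\by\|^2$. This is a function of $\Pi\by$, and
\[
Q_K=\RSS_K-\RSS-\frac{(\hth-\hth_K)^2}{v(1-\tau_K^2)},
\]
where the last term is omitted if $\tau_K=1$. Let $\widetilde\sigma^2(z)=R(z)/(m+1)$. For any penalty $d\ge0$, conditions C1 and C2 hold for
\begin{equation}\label{weights}
w_K(z)=\tfrac12\,1\{K=\varnothing\}+\tfrac12\,\pi_K(z),\qquad
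\pi_K(z)\propto\exp\Big(-\frac{Q_K}{2\widetilde\sigma^2(z)}+\frac{d\,|K|}2\Big),
\end{equation}
where the $\pi_K(z)$ sum to 1. The choices $d=2$ and $d=\ln n$ correspond to AIC and BIC. Condition C1 also allows the average to be restricted to models found by any search based on the $Q_K$.

We use two variants of $I$, both under C2. The first limits the length, in the spirit of Efron \& Morris (1971). Fix $0\le\delta<\alpha/2$. The upper endpoint of $I_\delta$ is $\hth+x\,\se$, where $x$ is the largest number in $[t_{\alpha-\delta},t_\delta]$ with $h(\hth+x\,\se)\ge\alpha/2$. The lower endpoint is $\hth-x\,\se$, where $x$ is the largest number in this range with $h(\hth-x\,\se)\le1-\alpha/2$. In each case $x=t_{\alpha-\delta}$ if there is no such number. Condition C2 implies $I_0=I$. The interval $I_\delta$ is never more than $t_\delta/t_{\alpha/2}$ times as long as the usual interval.

The second variant is the {\sl sharpened} interval $I_\delta^\sharp$. It is defined like $I_\delta$, with $T_K(z)$ in \eqref{h} replaced by
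\[
T_K^\sharp(z)=2\,T_K(z)/\tau_K-T(z).
\]

\sect{3. A PRELIMINARY RESULT ON AVERAGED TAIL AREAS}
Let $F$ be a cdf with a positive, symmetric, log-concave density. Say that $V:\mathbb R\to[0,1]$ is {\sl no steeper than} $F$ if, for some $b\in\mathbb R$,
\[
V(x)\le F(x+b)\ \text{ for }x>0,\qquad V(x)\ge F(x+b)\ \text{ for }x<0.
\]
In our application $F$ is the tail area of the full model, $V$ is that of a submodel, and $b$ absorbs the bias of the submodel.

\medskip
\noindent{\bf Lemma 1.} {\sl Let $V$ be a finite convex combination of functions that are no steeper than $F$, and let $0<A\le1/2$. There are $x_1,x_2>0$ with $\overline F(x_1)+\overline F(x_2)\le A$ such that
\[
F(x)+V(x)>2-A\ \Rightarrow\ x>x_1,\qquad F(x)+V(x)<A\ \Rightarrow\ x<-x_2 .
\]}

\noindent It is trivial that each of the two events has $F$-probability at most $A$. The lemma bounds their total probability by $A$. It has two consequences that go beyond averaging over subsets.

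\medskip
\noindent{\bf Corollary 1.} {\sl In each of the following cases, the equal-tailed $1-\alpha$ interval of the stated mixture covers $\theta$ with probability at least $1-\alpha$.
\begin{enumerate}
\item[(a)] The estimator $Y_0\sim N(\theta,s_0^2)$ is jointly normal with estimators $Y_1,\dots,Y_J$, which have standard deviations $s_j>0$ and arbitrary biases and correlations. The mixture is $\sum_{j=0}^Jw_jN(Y_j,s_j^2)$, with fixed weights and $w_0\ge1/2$.
\item[(b)] In the regression model with $\sigma$ known, the mixture gives weight $1/2$ to $N(\hth,\sigma^2v)$ and weight $1/2$ to the posterior distribution of $\theta$ under any positive log-concave prior density for $\bbeta$.
\end{enumerate}}

\noindent The interval in (a) is computed without knowing the correlations. Part (b) includes the ridge and lasso priors, and holds however badly the prior is chosen.

\sect{4. THE CONFIDENCE COEFFICIENT OF THE MATA INTERVAL}
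The following result holds for every $n>p$ and every $\bX$ and $\ba$.

\medskip
\noindent{\bf Theorem 1.} {\sl
\begin{enumerate}
\item[(a)] Suppose that C1 and C2 hold and that $0\le\delta<\alpha/2$. Then $I$, $I_\delta$ and $I_\delta^\sharp$ have coverage probability at least $1-\alpha$ for all $\bbeta$ and $\sigma$.
\item[(b)] Suppose that $w_\varnothing(z)$ equals a constant $w\in[\alpha,1/2]$, and that $\tau_K<1$ for all $K\ne\varnothing$. Whatever the other weights may be,
\[
\inf_{\bbeta,\sigma}\Pr(\theta\in I)\le1-\frac{\alpha}{2w}.
\]
Equality holds under C1.
\end{enumerate}}

\noindent Thus, under C1, a constant weight of $1/2$ on the full model gives confidence coefficient exactly $1-\alpha$. A smaller constant weight cannot be rescued by any allocation of the remainder.

We now return to the tail areas of Turek \& Fletcher (2012), in which each model has its own variance estimate $S_K^2=\RSS_K/(m+|K|)$. Let $I^{\rm TF}$ be defined like $I$, with $G_m(T_K(z))$ replaced by
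\[
G_{m+|K|}\Big(\frac{\hth_K-z}{S_K\,v^{1/2}\tau_K}\Big).
\]

\noindent{\bf Theorem 2.} {\sl Suppose that the weights satisfy C2 and depend on $\by$ only through $\Pi\by$ and $\RSS$. Then, for all $\bbeta$ and $\sigma$,
\[
\Pr(\theta\in I^{\rm TF})\ge1-\alpha-\phi(1)\,E\Big|\ln\frac{m+k}{\chi^2_m}\Big| .
\]}

\noindent The last term is $O(k/m+m^{-1/2})$. So the lower bound tends to $1-\alpha$ whenever $p/n\to0$, uniformly over designs. For example, one may give half of the weight to the full model and allocate the rest by BIC, computed with $\RSS+Q_K$ in place of $\RSS_K$. With the unmodified BIC weights the confidence coefficient can tend to 0 (Kabaila, 2017, Theorem 3).

\sect{5. LOWER BOUNDS ON LENGTH, WITH NUMERICAL ILLUSTRATIONS}
Let $W=\widehat\sigma/\sigma$, with $W=1$ when $m=\infty$, and let $Z\sim N(0,1)$ be independent of $W$. The {\sl scaled expected length} of a confidence set $C$ with Lebesgue measure $|C|$ is
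\[
\SEL(C;\bbeta,\sigma)=E|C|\big/E(2\,t_{\alpha/2}\,\se).
\]
Let ${\mathscr C}_\delta$ be the class of measurable confidence sets that have confidence coefficient at least $1-\alpha$ and lie within $\hth\pm t_\delta\,\se$. Thus ${\mathscr C}_0$ contains every valid confidence set. We say that $C$ has {\sl constant coverage} if its coverage probability always equals $1-\alpha$. Let $\Psi(x)=x\Phi(x)+\phi(x)$ and
\[
L_{m,\delta}=\frac{E\,\Psi(t_{\alpha-\delta}W)-E\,\Psi(-t_\delta W)}{t_{\alpha/2}\,EW}
=\frac{E\big(W\,[Z/W]_{t_{\alpha-\delta}}^{t_\delta}\big)}{t_{\alpha/2}\,EW}.
\]
The next result supplies our benchmarks. It applies the method of Pratt (1961), and for $\delta=0$ it is essentially his.

\medskip
\noindent{\bf Lemma 2.} {\sl Let $C\in{\mathscr C}_\delta$. The following hold for all $\bbeta$ and $\sigma$.
\begin{enumerate}
\item[(a)] $\SEL(C;\bbeta,\sigma)\ge\{\Psi(\zeta_{\alpha-\delta})-E\,\Psi(-t_\delta W)\}/(t_{\alpha/2}EW)$. This bound tends to $L_{\infty,\delta}$ as $m\to\infty$.
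\item[(b)] If $C$ has constant coverage, then $\SEL(C;\bbeta,\sigma)\ge L_{m,\delta}$.
\end{enumerate}}

\noindent Integration in polar coordinates gives
\[
L_{1,\delta}=\frac{\cot\{\pi(\alpha-\delta)/2\}-\tan(\pi\delta/2)}{2\cot(\pi\alpha/2)}.
\]
The table shows, for $\alpha=0.05$, the benchmark and the upper bound $t_\delta/t_{\alpha/2}$ on the relative length of $I_\delta$ in any sample.
\begin{center}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{$m=\infty$}&\multicolumn{2}{c}{$m=1$}\\
$\delta$&$L_{m,\delta}$&$t_\delta/t_{\alpha/2}$&$L_{m,\delta}$&$t_\delta/t_{\alpha/2}$\\ \hline
0&0.85&$\infty$&0.50&$\infty$\\
0.005&0.87&1.31&0.56&5.01\\
0.01&0.90&1.19&0.62&2.50
\end{tabular}
\end{center}

\sect{6. LARGE SAMPLE RESULTS FOR THE LENGTH OF THE MATA INTERVAL}
Consider a sequence of problems with $n\to\infty$, in which everything except $\alpha$ and $\delta$ may depend on $n$. Let $B(s)$ be the set of $\bbeta$ with at most $s$ nonzero optional coefficients, where $0\le s\le k$. Nothing is assumed about the sizes of the coefficients, and our limits are uniform over $B(s)$. Define
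\[
\omega=\max\{\tau_K^2-\tau_0^2:\ k-|K|\le3s\}.
\]
This is the largest share of the variance of $\hth$ that arises from adding $3s$ optional variables to the smallest model.

\medskip
\noindent\underline{Assumption A}\ \ As $n\to\infty$, we have $m\to m_*\in\{1,2,\dots,\infty\}$, $\rho\to\rho_*\in(0,1]$, $d/\ln(2k)\to\infty$ and $s\,d\,\omega\to0$.

\medskip
The limits are those of a problem with two models and equal weights. In the following definitions, $W$ and the quantiles refer to $m_*$ degrees of freedom. For $\tau>0$ let $x(D,\tau)$ be the solution $x$ of
\[
\overline G_{m_*}(x)+\overline G_{m_*}\big((x-D)/\tau\big)=\alpha,
\]
and let $x(D,0)=\max\{t_\alpha,D\}$. With $\tau_*=(1-\rho_*^2)^{1/2}$, define
\[
e_\delta=E\Big(W\,\big[x(\rho_*Z/W,\tau_*)\big]_{t_{\alpha-\delta}}^{t_\delta}\Big)\Big/\big(t_{\alpha/2}\,EW\big).
\]
Define $e_\delta^\sharp$ in the same way, with $x(D,\tau)$ replaced by $x\big(2D/(2-\tau^2),\,\tau^2/(2-\tau^2)\big)$.

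\medskip
\noindent{\bf Theorem 3.} {\sl Use the weights \eqref{weights}. Suppose that Assumption A holds and that $0<\delta<\alpha/2$.
\begin{enumerate}
\item[(a)] Uniformly over $\bbeta\in B(s)$ and $\sigma>0$,
\[
\SEL(I_\delta;\bbeta,\sigma)\to e_\delta\quad\text{and}\quad\SEL(I^\sharp_\delta;\bbeta,\sigma)\to e^\sharp_\delta .
\]
If $\rho_*=1$, both limits equal the benchmark $L_{m_*,\delta}$.
\item[(b)] If $m_*=\infty$, then $e_\delta<1$.
\item[(c)] If $m_*=\infty$, every sequence of sets $C\in{\mathscr C}_\delta$ with constant coverage satisfies
\[
\liminf_{n\to\infty}\ \sup_{\bbeta\in B(0)}\SEL(C;\bbeta,1)\ge e_\delta^\sharp .
\]
\end{enumerate}
Parts (b) and (c) also hold for $\delta=0$.}

\medskip
Suppose that $m_*=\infty$. If $\rho_*=1$, part (a) and Lemma 2 show that no set in ${\mathscr C}_\delta$ is asymptotically shorter than $I_\delta$ at any point of $B(s)$, even a set designed for that one point. For general $\rho_*$, part (c) shows that $I^\sharp_\delta$ does as well on all of $B(s)$ as a constant coverage set can do on the smallest model alone. By dominated convergence, $e_\delta\to e_0$ and $e^\sharp_\delta\to e^\sharp_0$ as $\delta\downarrow0$. So, if $\delta$ tends to 0 slowly enough, both conclusions hold against the unrestricted class ${\mathscr C}_0$.

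Some restriction on $s$ is unavoidable. Let $\bx_1,\dots,\bx_k$ be the optional columns of $(I-P_0)\bX$, scaled to unit length, and let $\Gamma$ be their Gram matrix.

\medskip
\noindent{\bf Theorem 4.} {\sl Suppose that $m\to\infty$, that $s/\sqrt k\to\infty$, and that the eigenvalues of $\Gamma$ lie in $[1/\Lambda,\Lambda]$ for a fixed $\Lambda$. Then every sequence of sets $C\in{\mathscr C}_0$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{\bbeta\in B(s)}\SEL(C;\bbeta,1)\ge1 .
\]}

\noindent Square root thresholds are familiar from work on minimax rates under sparsity (Collier {\it et al.}, 2017; Cai \& Guo, 2017), and the proof uses a random sparse mean vector, as is customary there. We include the theorem to show that Theorem 3 has nearly the right range.

For example, let $q=1$, $\theta=\beta_1$ and $p/n\to\lambda\in(0,1]$. Generate the entries of $\bX$ as independent $N(0,1)$ variables and then hold them fixed. Here $1/(v\tau_K^2)$ is the residual sum of squares of the first column on the optional columns retained by ${\cal M}_K$. In particular $1/v\sim\chi^2_{m+1}$ and $1/(v\tau_0^2)\sim\chi^2_n$, so $\rho^2\to\lambda$ in probability. By a union bound, no $3s$ optional columns explain more than $O_p(s\ln n)$ of the sum of squares of the first column. Hence $\omega=O_p(m\,s\ln n/n^2)$ when $s\ln n=o(n)$. With $d=(\ln n)^2$, the condition $s\,d\,\omega\to0$ therefore holds in probability if
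\[
s=o\Big(\frac{n}{m^{1/2}(\ln n)^{3/2}}\Big).
\]
If $\lambda<1$, the eigenvalue condition of Theorem 4 holds with probability tending to 1 (Davidson \& Szarek, 2001, Theorem II.13). The two theorems then place the boundary at $s=\sqrt n$, up to a logarithmic factor. If $m$ is fixed, the benchmark $L_{m,\delta}$ is attained for $s$ almost of order $n$.

\sect{7. CONCLUSION}
Averaging tail areas can give a confidence interval that is valid in finite samples and shorter than the usual interval when a small model is correct. The full model must keep half of the weight. The other half can be allocated by any criterion, provided that it is decoupled from the full-model $t$ statistic.

Three questions remain. With a separate variance estimate for each model, our guarantee has the error term shown in Theorem 2. For $\rho_*<1$, we have not determined whether a set with non-constant coverage can improve on $I^\sharp_\delta$. Finally, a logarithmic gap separates Theorems 3 and 4 in the example above.

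\bigskip
\noindent{\bf BIBLIOGRAPHY}
\medskip

\rf Buckland, S.T., Burnham, K.P. \& Augustin, N.H. (1997). Model selection: an integral part of inference. {\it Biometrics}, 53, 603--618.

\rf Caffarelli, L.A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. {\it Communications in Mathematical Physics}, 214, 547--563.

\rf Cai, T.T. \& Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. {\it Annals of Statistics}, 45, 615--646.

\rf Collier, O., Comminges, L. \& Tsybakov, A.B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. {\it Annals of Statistics}, 45, 923--958.

\rf Davidson, K.R. \& Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces, Volume 1}, 317--366. North-Holland, Amsterdam.

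\rf Efron, B. \& Morris, C. (1971). Limiting the risk of Bayes and empirical Bayes estimators, Part I: the Bayes case. {\it Journal of the American Statistical Association}, 66, 807--815.

\rf Gasparin, M. \& Ramdas, A. (2024). Merging uncertainty sets via majority vote. arXiv:2401.09379.

\rf Hjort, N.L. \& Claeskens, G. (2003). Frequentist model average estimators. {\it Journal of the American Statistical Association}, 98, 879--899.

\rf Hoff, P.D. \& Yu, C. (2019). Exact adaptive confidence intervals for linear regression coefficients. {\it Electronic Journal of Statistics}, 13, 94--119.

\rf Huang, L., Pang, L., Wu, Y. \& Ye, C. (2026). Weighted confidence set via randomized allocation and honest weighting. arXiv:2612.23955.

\rf Kabaila, P. (2017). Upper bounds on the minimum coverage probability of model averaged tail area confidence intervals in regression. arXiv:1702.05189.

\rf Kabaila, P. \& Giri, K. (2009). Confidence intervals in regression utilizing prior information. {\it Journal of Statistical Planning and Inference}, 139, 3419--3429.

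\rf Kabaila, P. \& Leeb, H. (2006). On the large-sample minimal coverage probability of confidence intervals after model selection. {\it Journal of the American Statistical Association}, 101, 619--629.

\rf Kabaila, P., Welsh, A.H. \& Abeysekera, W. (2016). Model-averaged confidence intervals. {\it Scandinavian Journal of Statistics}, 43, 35--48.

\rf Kabaila, P., Welsh, A.H. \& Mainzer, R. (2016). The performance of model averaged tail area confidence intervals. {\it Communications in Statistics -- Theory and Methods}, DOI: 10.1080/03610926.2016.1242741.

\rf Leeb, H. \& Kabaila, P. (2017). Admissibility of the usual confidence set for the mean of a univariate or bivariate normal population: the unknown variance case. {\it Journal of the Royal Statistical Society, Series B}, 79, 801--813.

\rf Pratt, J.W. (1961). Length of confidence intervals. {\it Journal of the American Statistical Association}, 56, 549--567.

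\rf Pratt, J.W. (1963). Shorter confidence intervals for the mean of a normal distribution with known variance. {\it Annals of Mathematical Statistics}, 34, 574--586.

\rf Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\it Acta Scientiarum Mathematicarum}, 34, 335--343.

\rf Sengupta, S. \& Janson, L. (2024). The $\ell$-test: leveraging sparsity in the Gaussian linear model for improved inference. arXiv:2406.18390.

\rf Turek, D. \& Fletcher, D. (2012). Model-averaged Wald confidence intervals. {\it Computational Statistics and Data Analysis}, 56, 2809--2815.

\rf Vovk, V. \& Wang, R. (2020). Combining $p$-values via averaging. {\it Biometrika}, 107, 791--808.

\sect{APPENDIX}
We rescale $\ba$ so that $v=1$, and choose units so that the true $\sigma$ is 1. With $\bmu=\bX\bbeta$, we then have $\theta=\bu^\top\bmu$, $\hth=\bu^\top\by$ and $\se=W$.

\sect{Proof of Lemma 1}
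Let the components of $V$ have weights $c_j$ and shifts $b_j$. Define $x_1$ and $x_2$ as the unique solutions of
\begin{equation}\label{roots}
\overline F(x_1)+\sum_jc_j\overline F(x_1+b_j)=A,\qquad
\overline F(x_2)+\sum_jc_j\overline F(x_2-b_j)=A .
\end{equation}
Both are positive because $A\le1/2$. If $F(x)+V(x)>2-A$, then $F(x)>1/2$, so $x>0$. Hence $\overline F(x)+\sum_jc_j\overline F(x+b_j)<A$, and so $x>x_1$. The second implication follows by symmetry.

Let $f$ be the density of $F$, let $\ell=x_1+x_2$, and define $\psi:(0,1)\to(0,1)$ by $\psi(\overline F(y))=\overline F(\ell-y)$. Then
\[
\psi'(\overline F(y))=-f(y-\ell)/f(y).
\]
By log-concavity, $f(y-\ell)/f(y)$ is nondecreasing in $y$. Thus $\psi$ is strictly decreasing and convex.

Suppose that $\overline F(x_1)+\overline F(x_2)>A$. The first equation in \eqref{roots} gives $\sum_jc_j\overline F(x_1+b_j)<\overline F(x_2)$. By Jensen's inequality,
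\[
\sum_jc_j\overline F(x_2-b_j)=\sum_jc_j\,\psi\big(\overline F(x_1+b_j)\big)
>\psi\big(\overline F(x_2)\big)=\overline F(x_1).
\]
The second equation in \eqref{roots} now gives $A>\overline F(x_2)+\overline F(x_1)$, a contradiction.

\sect{Proof of Corollary 1}
In both cases we show that twice the mass of the mixture above $\theta$ equals $\Phi(\xi)+V(\xi)$, where $\xi\sim N(0,1)$ is independent of the random function $V$, and $V$ satisfies the hypothesis of Lemma 1 with $F=\Phi$. The lemma with $A=\alpha$ then gives the result.

For (a), let $\xi=(Y_0-\theta)/s_0$. Then $(Y_j-\theta)/s_j=c_j\xi+b_j$, where $c_j\le1$ is a correlation and $(b_1,\dots,b_J)$ is independent of $\xi$. Each function $\Phi(c_jx+b_j)$ is no steeper than $\Phi$. Take $V(x)=(2w_0-1)\Phi(x)+2\sum_{j\ge1}w_j\Phi(c_jx+b_j)$.

For (b), let $\xi=\hth-\theta$, and let $\vartheta$ be a posterior draw of the parameter minus its true value. When $\xi=x$, the density of $\vartheta$ is proportional to $\phi(\vartheta-x)g(\vartheta)$, where $g$ depends on $\by$ only through $\Pi\by$. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so $g$ is log-concave. Any distribution of this form is that of $H(Z)$ for an increasing 1-Lipschitz function $H$ (Caffarelli, 2000). Let $V(x)=\Pr(\vartheta>0)$. Since $Z-H(Z)$ is nondecreasing in $Z$,
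\[
V'(x)=\mathrm{cov}\big(\vartheta,1\{\vartheta>0\}\big)\le\mathrm{cov}\big(Z,1\{H(Z)>0\}\big)=\phi\big(\Phi^{-1}(V(x))\big).
\]
So $\Phi^{-1}(V(x))-x$ is nonincreasing, and $V$ is no steeper than $\Phi$, with $b=\Phi^{-1}(V(0))$.

\sect{Proof of Theorem 1}
Let $T=T(\theta)$. The vector $(I-\Pi)\beps$ is spherically normal in a space of dimension $m+1$ and is independent of $\Pi\by$. Its squared length is $R(\theta)$, and $T$ depends only on its direction. So $T$ is independent of $(\Pi\by,R(\theta))$. We condition on this pair. Under C1 the weights $w_K(\theta)$ are then constants.

Since $P_K\bu=\tau_K^2\bu+\Pi P_K\bu$, the quantity $\hth_K-\theta-\tau_K^2(\hth-\theta)$ is determined by $\Pi\by$ and $\theta$. Also $1/\widehat\sigma^2=(m+T^2)/R(\theta)$. Hence each of $T_K(\theta)$ and $T_K^\sharp(\theta)$ has the form
\[
c\,T+b\,(m+T^2)^{1/2},
\]
where $b$ is conditionally constant. Here $c=\tau_K$ in the first case and $c=1$ in the second.

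Put $\xi=\arsinh(T/m^{1/2})$. Its cdf is $F(x)=G_m(m^{1/2}\sinh x)$. Its density is proportional to $(\cosh x)^{-m}$, which is symmetric and log-concave. The tail area of ${\cal M}_K$ at $\theta$ is $V_K(\xi)$, where
\[
V_K(x)=G_m\big(m^{1/2}(c\sinh x+b\cosh x)\big).
\]
Now $\sinh(x+\arsinh b)=(1+b^2)^{1/2}\sinh x+b\cosh x$ and $c\le1$. Therefore $V_K$ is no steeper than $F$.

\prt{Proof of part (a)}
We have $2h(\theta)=F(\xi)+V(\xi)$, where
\[
V=(2w_\varnothing(\theta)-1)F+2\sum_{K\ne\varnothing}w_K(\theta)V_K .
\]
By C2 this is a convex combination. Apply Lemma 1 with $A=\alpha$ and write $p_i=\overline F(x_i)$, so that $p_1+p_2\le\alpha$.

Suppose that $\theta$ lies below the interval. Then either $T>t_\delta$, or both $T>t_{\alpha-\delta}$ and $h(\theta)>1-\alpha/2$. The last inequality implies $\xi>x_1$. So this event has conditional probability at most $[p_1]_\delta^{\alpha-\delta}$. The other side is treated in the same way. The conditional probability of non-coverage is therefore at most
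\[
[p_1]_\delta^{\alpha-\delta}+[p_2]_\delta^{\alpha-\delta}\le[p_1]_\delta^{\alpha-\delta}+[\alpha-p_1]_\delta^{\alpha-\delta}=\alpha .
\]

\prt{Proof of part (b)}
Let $A=\alpha/(2w)\le1/2$. Under C1, $h(\theta)=wF(\xi)+(1-w)V(\xi)$ for a convex combination $V$ of the $V_K$. Since $1-w\ge w$, the inequality $h(\theta)<\alpha/2$ implies $F(\xi)+V(\xi)<A$. Likewise, $h(\theta)>1-\alpha/2$ implies $F(\xi)+V(\xi)>2-A$. By Lemma 1 the coverage probability is at least $1-A$.

For arbitrary weights,
\[
h(z)\le w\,G_m(T(z))+\max_{K\ne\varnothing}G_m(T_K(z)).
\]
The right-hand side is continuous and decreasing in $z$. So $\theta$ lies above $I$ whenever the right-hand side is less than $\alpha/2$ at $z=\theta$. Take $\bmu=\theta\bu$ and let $\theta\to\infty$. For $K\ne\varnothing$ we have $E(\hth_K-\theta)=(\tau_K^2-1)\theta\to-\infty$, so the maximum at $z=\theta$ tends to 0 in probability. Since $G_m(T)$ is uniform on $(0,1)$, the limit inferior of the non-coverage probability is at least $A$.

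\sect{Proof of Theorem 2}
Let $F_\nu(x)=G_\nu(\nu^{1/2}\sinh x)$, with density $f$. We first show that $\Phi^{-1}\circ F_\nu$ is $\nu^{1/2}$-Lipschitz. Fix $x$, and put $\gamma=\nu^{-1/2}(\ln f)'(x)$ and $y=\Phi^{-1}(F_\nu(x))$. Since $(\ln f)''\ge-\nu$, we have $f(x+t)\ge f(x)\exp(\nu^{1/2}\gamma t-\nu t^2/2)$. Integration over $t>0$ and over $t<0$ gives
\[
\Phi(-y)\ge\frac{f(x)}{\nu^{1/2}}\,\frac{\Phi(\gamma)}{\phi(\gamma)},\qquad
\Phi(y)\ge\frac{f(x)}{\nu^{1/2}}\,\frac{\Phi(-\gamma)}{\phi(\gamma)} .
\]
The function $\Phi/\phi$ is increasing. Use the first inequality if $\gamma\ge-y$, and the second otherwise. Either way $f(x)\le\nu^{1/2}\phi(y)$, as required.

Condition on $\Pi\by$ and $(I-P)\by$. The weights are then fixed, and $N=\hth-\theta$ is standard normal. Let
\[
J=(\hth_K-\theta)\big/\big(\tau_K\RSS_K^{1/2}\big).
\]
The tail area of ${\cal M}_K$ at $\theta$ is $V_K=F_{m+|K|}(\arsinh J)$. As functions of $N$, the quantity $(\hth_K-\theta)/\tau_K$ has slope $\tau_K$, and $\RSS_K^{1/2}=\|(I-P_K)\by\|$ has Lipschitz constant $(1-\tau_K^2)^{1/2}$. By the Cauchy--Schwarz inequality,
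\[
\Big|\frac{dJ}{dN}\Big|\le\frac{\tau_K+(1-\tau_K^2)^{1/2}|J|}{\RSS_K^{1/2}}\le\Big(\frac{1+J^2}{\RSS}\Big)^{1/2}.
\]
Hence $\Phi^{-1}(V_K)$ is a 1-Lipschitz function of $x=cN$, where $c=\{(m+k)/\RSS\}^{1/2}$. In particular, $V_K$ is no steeper than $\Phi$ as a function of $x$.

Write $2h(\theta)=V_\varnothing+V$, where $V$ is a convex combination of the $V_K$. If $h(\theta)>1-\alpha/2$, then $V_\varnothing>1/2$ and so $x>0$. As $V_\varnothing=1/2$ at $x=0$, we get $V_\varnothing\le\Phi(x)$ and thus $\Phi(x)+V>2-\alpha$. The other tail is symmetric. By Lemma 1, the conditional non-coverage probability is at most $\overline\Phi(x_1/c)+\overline\Phi(x_2/c)$, where $\overline\Phi(x_1)+\overline\Phi(x_2)\le\alpha$. Since $x\phi(x)\le\phi(1)$, we have $\overline\Phi(x_i/c)\le\overline\Phi(x_i)+\phi(1)|\ln c|$. Taking expectations completes the proof.

\sect{Proof of Lemma 2}
By Fubini's theorem, $E|C|=\int\Pr(z\in C)\,dz$. Take $z=\theta-\Delta$ with $\Delta>0$, and let $N=\hth-z$. Under the null mean vector $\bmu-\Delta\bu$, the event $\{z\in C\}$ has probability at least $1-\alpha$. It is contained in $\{N\ge-t_\delta W\}$. The likelihood ratio of $\bmu$ to $\bmu-\Delta\bu$ is $\exp(\Delta N-\Delta^2/2)$.

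For (a), the event $\{-t_\delta W\le N\le\zeta_{\alpha-\delta}\}$ has null probability exactly $1-\alpha$. The Neyman--Pearson lemma, applied within $\{N\ge-t_\delta W\}$, gives
\[
\Pr(z\in C)\ge\Pr(-t_\delta W\le Z+\Delta\le\zeta_{\alpha-\delta}).
\]
Since $\Psi(x)=E(x-Z)_+$, the integral of the right-hand side over $\Delta>0$ is $\Psi(\zeta_{\alpha-\delta})-E\Psi(-t_\delta W)$. The values $z>\theta$ contribute the same bound.

For (b), the statistic $(\Pi\by,R(z))$ is complete and sufficient for the model $\theta=z$. So the null conditional probability of $\{z\in C\}$, given this statistic, is $1-\alpha$. Conditionally, $N$ is an increasing function of $T(z)$. Applying the Neyman--Pearson lemma conditionally replaces $\zeta_{\alpha-\delta}$ by $t_{\alpha-\delta}W$ in the last display. Integrate as before.

\sect{Proof of Theorem 3}
\underline{Proof of part (a)}

\medskip\noindent
It suffices to treat an arbitrary sequence $\bbeta\in B(s)$. Write $j=k-|K|$ for the number of optional variables in ${\cal M}_K$. Choose a true model ${\cal M}_{K^*}$ with exactly $s$ optional variables. Note that $\omega\to0$, since $\omega=0$ when $s=0$.

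\medskip\noindent{\it Step 1: the weights concentrate on small, nearly correct models.}
Let $\br_K=(I-P_K^+)\bmu$ and $H_K=P^+_{K\cap K^*}-P_0^+$. The projection $H_K$ has rank at most $j+s$. Its range contains $\br_K$ and the range of $P_K^+-P_0^+$. Therefore
\begin{align*}
Q_K-Q_{K^*}&=\|\br_K\|^2+2\br_K^\top\beps+\|P^+_{K^*}\beps\|^2-\|P_K^+\beps\|^2\\
&\ge\tfrac12\|\br_K\|^2-3\|H_K\beps\|^2 .
\end{align*}
There are at most $k^j$ models for each $j$, and $\Pr(\chi^2_\nu>x)\le2^{\nu/2}e^{-x/4}$. A union bound shows that $\|H_K\beps\|^2\le M(j+s)$ simultaneously for all $K$, where $M=O_p(\ln(2k))$.

Only values of $z$ with $|T(z)|\le t_\delta$ affect $I_\delta$ and $I_\delta^\sharp$. For these, $W^2/2\le\widetilde\sigma^2(z)\le(1+t_\delta^2)W^2$. Given $\eta>0$, we can therefore choose a constant $c$ such that, for large $n$, the following hold with probability at least $1-\eta$: $1/c\le\widetilde\sigma^2(z)\le c$ for all these $z$, and $3cM/2\le d/8$. On this event,
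\[
\ln\frac{\pi_K(z)}{\pi_{K^*}(z)}\le-\frac{\|\br_K\|^2}{4c}+\frac{d\,(5s-3j)}8 .
\]
Let ${\mathscr G}=\{K:\ j\le2s,\ \|\br_K\|^2\le4csd\}$. The models with $j>2s$ have total $\pi$-weight at most $\sum_{j\ge1}(ke^{-d/16})^j\to0$. Other models outside ${\mathscr G}$ exist only if $s\ge1$, and have total $\pi$-weight at most $(2k)^{2s}e^{-3sd/8}\to0$. So $\sum_{K\in{\mathscr G}}\pi_K(z)\to1$ on this event, uniformly in the relevant $z$.

\medskip\noindent{\it Step 2: these models give nearly the same estimator.}
Let $K\in{\mathscr G}$ and $\bg=(I-P_K)\bmu$. Then
\begin{equation}\label{decomp}
\hth_K-\hth=-\bu^\top(I-P_0)\beps+\bu^\top(P_K-P_0)\beps-\bu^\top\bg .
\end{equation}
The first term is $\rho Z$, where $Z\sim N(0,1)$ is independent of $W$. The second is normal with variance at most $\omega$. Its largest absolute value over ${\mathscr G}$ is $O_p(\{\omega s\ln(2k)\}^{1/2})=o_p(1)$.

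The vector $\bg$ lies in the range of $P_{K\cap K^*}-P_K$, and ${\cal M}_{K\cap K^*}$ has at most $3s$ optional variables. Hence $(\bu^\top\bg)^2\le\omega\|\bg\|^2$. Also
\[
\|\bg\|^2=\|\br_K\|^2+\frac{(\bu^\top\bg)^2}{1-\tau_K^2},\qquad 1-\tau_K^2\ge\rho^2-\omega .
\]
For large $n$ these give $(\bu^\top\bg)^2\le2\omega\|\br_K\|^2\le8c\,sd\omega\to0$. Thus, uniformly over ${\mathscr G}$,
\[
D_K:=(\hth_K-\hth)/\se=\rho_*Z/W+o_p(1),\qquad\tau_K\to\tau_* .
\]

\noindent{\it Step 3: the endpoints converge.}
At $z=\hth+x\,\se$,
\[
2h(z)=\overline G_m(x)+\sum_K\pi_K(z)\,\overline G_m\big((x-D_K)/\tau_K\big).
\]
Suppose that the weight outside ${\mathscr G}$ tends uniformly to 0, and that $(D_K,\tau_K)\to(D,\tau_*)$ uniformly on ${\mathscr G}$. Let $x^*=x(D,\tau_*)$ and $\epsilon>0$. Each tail area is decreasing in $x$. Comparing with its value at $x^*\pm\epsilon$, we find that, for large $n$ and $x\in[t_{\alpha-\delta},t_\delta]$,
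\[
2h(z)<\alpha\ \text{ if }x\ge x^*+\epsilon,\qquad 2h(z)>\alpha\ \text{ if }x\le x^*-\epsilon .
\]
This includes the case $\tau_*=0$, since $x^*+\epsilon$ then exceeds both $t_\alpha$ and $D$, while $x^*-\epsilon$ is less than one of them. So the standardized upper endpoint tends to $[x^*]_{t_{\alpha-\delta}}^{t_\delta}$.

As $Z/W$ is tight and $\eta$ is arbitrary, Steps 1 and 2 show that the standardized upper endpoint is $[x(\rho_*Z/W,\tau_*)]_{t_{\alpha-\delta}}^{t_\delta}+o_p(1)$. The lower endpoint behaves in the same way, with $-Z$ for $Z$. The length is at most $2t_\delta W$ and so is uniformly integrable. Hence $\SEL(I_\delta)\to e_\delta$.

Replacing $T_K$ by $T_K^\sharp$ replaces $(D_K,\tau_K)$ by $(2D_K,\tau_K^2)/(2-\tau_K^2)$. So the same argument gives $\SEL(I_\delta^\sharp)\to e_\delta^\sharp$. If $\rho_*=1$, both limits equal $L_{m_*,\delta}$, because $t_\alpha\le t_{\alpha-\delta}$.

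\prt{Proof of part (b)}
For $y>\zeta_\alpha$, define $y'$ by $\overline\Phi(y)+\overline\Phi(y')=\alpha$. The map $y\mapsto y'$ is its own inverse, has derivative $-\phi(y)/\phi(y')$, and takes $(\zeta_{\alpha/2},\zeta_\delta)$ onto $(\zeta_{\alpha-\delta},\zeta_{\alpha/2})$. Let $Y=x(\rho_*Z,\tau_*)$ and
\[
a=(y-\tau_*y')/\rho_*,\qquad b=(\tau_*y-y')/\rho_* .
\]
Then $\Pr(Y>y)=\overline\Phi(a)$ and $\Pr(Y\le y')=\overline\Phi(b)$. Since $a^2-b^2=y^2-y'^2$, we have $\phi(y)/\phi(y')=\phi(a)/\phi(b)$. Consequently
\begin{align*}
\zeta_{\alpha/2}(e_\delta-1)
&=\int_{\zeta_{\alpha/2}}^{\zeta_\delta}\Pr(Y>y)\,dy-\int_{\zeta_{\alpha-\delta}}^{\zeta_{\alpha/2}}\Pr(Y\le y')\,dy'\\
&=\int_{\zeta_{\alpha/2}}^{\zeta_\delta}\phi(a)\Big\{\frac{\overline\Phi(a)}{\phi(a)}-\frac{\overline\Phi(b)}{\phi(b)}\Big\}\,dy .
\end{align*}
Now $a-b=(1-\tau_*)(y+y')/\rho_*>0$, and $\overline\Phi/\phi$ is strictly decreasing. So the integral is negative.

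\prt{Proof of part (c)}
For $\rho_*=1$ use Lemma 2. Otherwise let $\kappa=\tau_*/\rho_*>0$. We reduce the problem to that of Pratt (1963). For $\Delta\in\mathbb R$ define
\[
A_\Delta=\{x:\ |x+\Delta/\kappa^2|\le c_\Delta,\ |x|\le\zeta_\delta\},
\]
where $c_\Delta$ makes its $N(0,1)$ probability $1-\alpha$. Let $g(\Delta)$ be its $N(\Delta,1+\kappa^2)$ probability. The likelihood ratio of these two distributions is increasing in $|x+\Delta/\kappa^2|$. Let $\lambda_\Delta$ be its value when $|x+\Delta/\kappa^2|=c_\Delta$. Consider any possibly randomized subset of $[-\zeta_\delta,\zeta_\delta]$ with $N(0,1)$ probability at least $1-\alpha-\eta$. By the Neyman--Pearson argument, its $N(\Delta,1+\kappa^2)$ probability is at least $g(\Delta)-\lambda_\Delta\eta$.

Take $\bmu=\theta P_0\bu/\tau_0^2$, which belongs to the smallest model, and give $\theta$ the prior $N(0,n)$. Since $\|\Pi\bmu\|^2=\theta^2\rho^2/\tau_0^2$, the distribution of $\theta$ given $\Pi\by$ is $N(\theta^\circ,\kappa_n^2)$, where $\theta^\circ$ is a function of $\Pi\by$ and $\kappa_n^2=(n^{-1}+\rho^2/\tau_0^2)^{-1}\to\kappa^2$. Given $\Pi\by$, therefore, $\hth-z$ is $N(\Delta,1+\kappa_n^2)$ with $\Delta=\theta^\circ-z$, and is independent of the residual vector.

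In the model $\theta=z$ with $\sigma=1$, the statistic $\Pi\by$ is complete and sufficient. So, given $\Pi\by$, the event $\{z\in C\}$ has probability $1-\alpha$ when $\hth-z\sim N(0,1)$. Intersecting it with $\{|\hth-z|\le\zeta_\delta\}$ loses probability at most $\eta_n=\Pr(\zeta_\delta<|Z|\le t_\delta W)\to0$. Let $\eta_n'\to0$ be the total variation distance between $N(0,1+\kappa_n^2)$ and $N(0,1+\kappa^2)$. The prior mean of $E|C|$ is then at least
\[
\int\big(g(\Delta)-\lambda_\Delta\eta_n-\eta_n'\big)_+\,d\Delta .
\]
By Fatou's lemma, its limit inferior is at least $\int g(\Delta)\,d\Delta$.

It remains to identify this integral. The number $2\zeta_{\alpha/2}e^\sharp_\delta$ is the expected length of the sharpened interval for two equally weighted models, with $m=\infty$, $\se=1$, $\hth=0$, $\hth_0=\rho_*Z$ and $\tau_0=\tau_*$. Put $x=-z$ and $\Delta=Z/\rho_*-z$. Then
\[
2h(z)=\Phi(x)+\Phi(x+2\Delta/\kappa^2).
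\]
For fixed $\Delta$, suppose that this equals $\alpha$ at $x=x_-$. Then it equals $2-\alpha$ at $x_+=-x_--2\Delta/\kappa^2$, and $\Phi(x_-)+\overline\Phi(x_+)=\alpha$. So $[x_-,x_+]$ has center $-\Delta/\kappa^2$ and $N(0,1)$ probability $1-\alpha$. Confining $-x_-$ and $x_+$ to $[\zeta_{\alpha-\delta},\zeta_\delta]$ turns it into $A_\Delta$. The length of the sharpened interval is thus $\int1\{\Delta-Z/\rho_*\in A_\Delta\}\,d\Delta$. As $\rho_*^{-2}=1+\kappa^2$, its expectation is $\int g(\Delta)\,d\Delta$.

\sect{Proof of Theorem 4}
We first show that, for each fixed $t$, the distribution $N(t\bu,I)$ is within $o(1)$ in total variation of a mixture of distributions with $\bbeta\in B(s)$.

Write $(I-P_0)\bu=\sum_jc_j\bx_j$, changing the signs of the $\bx_j$ so that $c_j\ge0$. Then $\sum_jc_j^2\le\Lambda$. Let $\epsilon=(\sqrt k/s)^{1/2}\to0$. Let $N_j$ be independent Poisson variables with means $\lambda_j=|t|c_j/\epsilon$, and put
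\[
\bmu=tP_0\bu+\mathrm{sign}(t)\,\epsilon\sum_jN_j\bx_j .
\]
Then $E\bmu=t\bu$. The expected number of nonzero optional coefficients is at most $|t|(k\Lambda)^{1/2}/\epsilon=o(s)$. So conditioning on $\bbeta\in B(s)$ changes the mixture by $o(1)$.

Let $\bmu'$ be an independent copy of $\bmu$, and let $\psi(x)=e^x-1-x$. By Jensen's inequality applied to $\beps$, the Kullback--Leibler divergence of the unconditioned mixture from $N(t\bu,I)$ is at most
\[
E\ln E\big[\exp\{(\bmu'-t\bu)^\top(\bmu-t\bu)\}\,\big|\,\bmu\big]
=\sum_j\lambda_j\Big[\exp\Big\{\sum_i\lambda_i\psi(\epsilon^2\Gamma_{ij})\Big\}-1\Big].
\]
The equality uses the Poisson moment generating function twice. Now $0\le\psi(x)\le x^2$ for $|x|\le1$, and $\sum_i\Gamma_{ij}^2\le\Lambda$. So each exponent is at most $|t|\epsilon^3\Lambda^{3/2}\to0$. For large $n$ the divergence is at most
\[
2\epsilon^2t^2\sum_{i,j}c_ic_j\Gamma_{ij}^2\le2\epsilon^2t^2\Lambda^2\to0 .
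\]
Pinsker's inequality proves the claim.

Now let $\by\sim N(t\bu,I)$, so that $\theta=t$, and give $t$ the prior $N(0,b^2)$. The posterior is normal with variance $\kappa^2=b^2/(1+b^2)$. Let $C_M=C\cap[-M,M]$ and $\eta=\Pr(|t|>M)$. The set $C_M$ contains $t$ with overall probability at least $1-\alpha-\eta$. Its posterior probability is at most $2\Phi(|C_M|/(2\kappa))-1$, which is concave in $|C_M|$. By Jensen's inequality,
\[
E|C_M|\ge2\kappa\,\zeta_{(\alpha+\eta)/2}.
\]
Since $|C_M|\le2M$, the claim and dominated convergence in $t$ give $E|C_M|\le\sup_{\bbeta\in B(s)}E_{\bbeta}|C|+o(1)$. Let $n$, then $M$, then $b$ tend to infinity. The usual interval has expected length tending to $2\zeta_{\alpha/2}$, so the result follows.

\end{document}
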